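# A short proof of localization for disordered chiral strips

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shapiro proved that a chain with random matrix hopping and no potential satisfies the fractional moment condition at every non-zero energy, and at zero energy if no Lyapunov exponent vanishes there. We give a short proof which also makes the bounds uniform in the energy. Away from zero it uses only linear algebra and an elementary estimate on polynomials. At zero the only additional input is the multiplicative ergodic theorem.

## 1. The theorem and its background

Fix $N\ge1$. Let $T_n$, $n\in\mathbb Z$, be independent random matrices in $\mathrm{GL}_N(\mathbb C)$, with law $\alpha_0$ for even $n$ and $\alpha_1$ for odd $n$. On $\ell^2(\mathbb Z;\mathbb C^N)$ let

$$(H\psi)_n=T_{n+1}^*\psi_{n+1}+T_n\psi_{n-1}.$$

Write $G(x,y;z)$ for the $N\times N$ blocks of $(H-z)^{-1}$. We use the operator norm; another matrix norm only changes constants. The assumptions are:

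- **(A1)** The supports of $\alpha_0$ and $\alpha_1$ have non-empty interior.
- **(A2)** There are $\tau\in(0,1]$ and $C$ such that each of the $2N^2$ real coordinates of $T_n$, conditioned on the others, lies in any interval $J$ with probability at most $C|J|^\tau$.
- **(A3)** $\mathbb E\|T_n^{\pm1}\|^{\kappa}<\infty$ for some $\kappa>0$.

These are the assumptions of [Sh], except that $\kappa=2$ there. The laws need not have densities.

Put $T^\circ=(T^*)^{-1}$, and let $\sigma_1\ge\sigma_2\ge\cdots$ denote singular values. The zero-energy Lyapunov exponents are

$$\gamma_i=\lim_{n\to\infty}\frac1n\,\mathbb E\log\sigma_i(A_n\cdots A_1),\qquad A_n=\begin{pmatrix}0&-T_n\\T_n^\circ&0\end{pmatrix},\qquad 1\le i\le 2N.$$

**Theorem.** *Assume (A1)–(A3).*

*(I) There is $s\in(0,1)$ such that for every $\delta>0$ there are $C,\mu>0$ with*

$$\mathbb E\|G(x,y;z)\|^s\le Ce^{-\mu|x-y|}\qquad(x,y\in\mathbb Z)\tag{1}$$

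*for all $z\in\mathbb C\setminus\mathbb R$ with $|z|\ge\delta$.*

*(II) If moreover no $\gamma_i$ is zero, then there are $s\in(0,1)$ and $C,\mu>0$ such that (1) holds for all $z\in\mathbb C\setminus\mathbb R$.*

Taking $z=\lambda+i\eta$ with $\lambda$ fixed gives both parts of the main theorem of [Sh], where $s,C,\mu$ may depend on $\lambda$.

### Previous results

The only earlier proof that I know is Shapiro's [Sh]. It shows that the transfer matrices generate an open subset of the Hermitian symplectic group, and applies Furstenberg theory to get a simple Lyapunov spectrum. It then adapts the uniform estimates of Klein, Lacroix and Speis [KLS] for exterior powers. Finally, it passes to complex energies by subharmonicity and a Combes–Thomas bound.

Later approaches to strips do not cover this model. Macera and Sodin [MS] allow random hopping and singular laws, but need a random potential and rely on the Goldsheid–Margulis theorem and [KLS]. The fluctuation method for band matrices [Sc, CPSS, D] uses regular densities and a random potential.

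### What is new

The contribution is the proof, which uses none of the steps of [Sh] just listed. The uniformity in energy and the weaker moment assumption are by-products.

The main observation is that for $z\ne0$, multiplying $H-z$ on both sides by a block diagonal matrix trades a change of the hoppings for a potential. An imaginary potential gives an a priori bound (Section 2). That bound reduces localization to the existence of one finite configuration with small transmission, called a *barrier* (Section 3). A real potential lets us write down a barrier (Section 4). Near zero we compare the resolvent with an explicit inverse of $H$ and apply the same criterion (Sections 5 and 6).

Several ideas have precedents:

- Fractional moments and their finite-volume criteria are from [AM, ASFH]. Polynomial estimates were used in that context in [ESS].
- Barriers go back to [SS, KMP]. Bourgain [B] used them to avoid Furstenberg theory for the Anderson model on a strip with bounded density. Jiang and Shi [JS] combine them with fractional moments for long-range hopping.
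- Rescaling hoppings at fixed Schur complements is a device of the fluctuation method (see [D]). Here it is used deterministically.
- Comparing small energies with zero through a resolvent identity appears in [Sh].

### Preliminaries

For a finite interval $\Lambda\subset\mathbb Z$, let $H_\Lambda$ be the restriction of $H$ to $\Lambda$, and let $G_\Lambda=(H_\Lambda-z)^{-1}$. Cut $\Lambda$ between $u$ and $u+1$ into $\Lambda_-$ and $\Lambda_+$. For $x\le u<y$ in $\Lambda$, the resolvent identity gives

$$G_\Lambda(x,y)=-G_{\Lambda_-}(x,u)\,T_{u+1}^*\,G_\Lambda(u+1,y)=-G_\Lambda(x,u)\,T_{u+1}^*\,G_{\Lambda_+}(u+1,y).\tag{2}$$

Almost surely $H$ is essentially self-adjoint on finitely supported vectors. Indeed, if $\psi\in\ell^2$ solves $H\psi=\pm i\psi$, then

$$\sum_{n=a}^b|\psi_n|^2\le\|T_a\||\psi_{a-1}||\psi_a|+\|T_{b+1}\||\psi_b||\psi_{b+1}|.$$

Almost surely $\|T_n\|$ is bounded along sequences tending to $+\infty$ and to $-\infty$, so $\psi=0$.

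It follows that $G_\Lambda(x,y;z)\to G(x,y;z)$ as $\Lambda\uparrow\mathbb Z$, for non-real $z$. By Fatou's lemma, moment bounds pass from $G_\Lambda$ to $G$. Since $G(y,x;z)=G(x,y;\bar z)^*$, it suffices to prove the Theorem for $x\le y$.

## 2. An a priori bound

For a complex polynomial $P$, let $[P]$ be the largest modulus of its coefficients.

**Lemma 1.** *Let $X=(X_1,\dots,X_m)$ list the real coordinates of at most four distinct matrices $T_n$, and let $d\ge1$. There are $r,C>0$, depending only on $d,\alpha_0,\alpha_1$, with the following property. If $P$ and $Q\ne0$ have degree at most $d$ in each variable, then $Q(X)\ne0$ almost surely and*

$$\mathbb E\,|P(X)/Q(X)|^r\le C\,([P]/[Q])^r.$$

*Proof.* Let $q(t)=c\prod_j(t-\zeta_j)\neq0$ have degree at most $d$. We have $[q]\le|c|\prod_j(1+|\zeta_j|)$ and $1+|\zeta|\le(1+|t|)(1+|t-\zeta|)$. Hence

$$\frac{[q]}{(1+|t|)^d\,|q(t)|}\le\prod_j\Big(1+\frac1{|t-\zeta_j|}\Big).$$

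If the law of $t$ obeys the bound in (A2), then $\mathbb E|t-\zeta|^{-\tau/2}$ is bounded uniformly in $\zeta\in\mathbb C$. With $p=\tau/(2d)$, Hölder's inequality gives

$$\mathbb E\big((1+|t|)^d|q(t)|\big)^{-p}\le C[q]^{-p}.\tag{3}$$

By (A2) and independence, this applies to the law of $X_i$ given $X_1,\dots,X_{i-1}$.

Write $Q=\sum_jQ_j(X_1,\dots,X_{m-1})X_m^j$, and choose $j$ with $[Q_j]=[Q]$. By (3), the conditional expectation of $((1+|X_m|)^d|Q|)^{-p}$ is at most $C|Q_j|^{-p}$. Induction on $m$ yields

$$\mathbb E\,(W|Q(X)|)^{-p}\le C^m[Q]^{-p},\qquad W=\prod_i(1+|X_i|)^d.$$

Finally $|P(X)|\le[P]W$, so $|P/Q|\le[P]\,W^2\,(W|Q|)^{-1}$. Apply Cauchy–Schwarz and (A3), with $r$ small. ∎

Let $\mathbb E_{x,y}$ denote integration over $T_x,T_{x+1},T_y,T_{y+1}$, the hoppings adjacent to $x$ or $y$, with all others fixed. Put

$$F_\Lambda(x,y)=(1+\|T_x\|)\,\|G_\Lambda(x,y;z)\|\,(1+\|T_{y+1}\|).$$

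**Lemma 2.** *There are $s\in(0,1)$ and $K\ge1$ such that for all finite intervals $\Lambda\ni x,y$, all non-real $z$, and all values of the other hoppings,*

$$\mathbb E_{x,y}\,F_\Lambda(x,y)^s\le K|z|^{-s}.$$

*Proof.* Let $\operatorname{Im}z>0$; the other case is symmetric. Let $t\in\mathbb R^m$ list the real coordinates of the hoppings being integrated. The matrix $H_\Lambda(t)$ is affine in $t$, and we extend it affinely to $t\in\mathbb C^m$. Each coordinate occurs in at most two entries. By Cramer's rule, any entry of $G_\Lambda(x,y)$ equals $P(t)/Q(t)$, where $Q(t)=\det(H_\Lambda(t)-z)$ and $P,Q$ have degree at most two in each variable. By Lemma 1, Cauchy–Schwarz and (A3), it suffices to prove

$$[P]\le C|z|^{-1}[Q].\tag{4}$$

Let $\Pi$ be the projection onto the sites $\{x,y\}$. Choose $|\omega|=1$ with $z\omega^{-2}=i|z|$, and put $U=1-\Pi+\omega\Pi$. Then $UH_\Lambda(t)U=H_\Lambda(\tilde t)$, where $\tilde t$ is obtained by multiplying each coordinate of $t$ by a fixed power of $\omega$. Thus

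$$H_\Lambda(\tilde t)-z=UBU,\qquad B=H_\Lambda(t)-z(1-\Pi)-i|z|\Pi.$$

For real $t$,

$$-\operatorname{Im}\langle\psi,B\psi\rangle=\operatorname{Im}z\,\|(1-\Pi)\psi\|^2+|z|\,\|\Pi\psi\|^2.$$

So $B$ is invertible, and $B\psi=\Pi\varphi$ implies $|z|\|\Pi\psi\|^2\le\|\Pi\psi\|\|\varphi\|$. That is, $\|\Pi B^{-1}\Pi\|\le|z|^{-1}$. Consequently

$$|P(\tilde t)|\le|z|^{-1}|Q(\tilde t)|\qquad(t\in\mathbb R^m).$$

On our finite-dimensional space of polynomials, $[\,\cdot\,]$ is equivalent to the supremum norm on $[0,1]^m$. The substitution $t\mapsto\tilde t$ does not change $[\,\cdot\,]$. This proves (4), with $C$ depending only on $N$. ∎

Lemmas 1 and 2 did not use (A1). From now on $s$ and $K$ are the constants of Lemma 2, and $K_z=K|z|^{-s}$.

## 3. One barrier is enough

For even $L\ge2$ and $u\in L\mathbb Z$, put

$$\beta_u=\|G_{[u+1,u+L-1]}(u+1,u+L-1;z)\|.$$

This depends only on $T_{u+2},\dots,T_{u+L-1}$, so the $\beta_u$ are independent and identically distributed.

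**Proposition 3.** *Let $z$ be non-real and $0<\rho\le1$. If $\mathbb E\min\{1,K_z\beta_0^s\}\le\rho$, then*

$$\mathbb E\|G(x,y;z)\|^s\le K_z\,\rho^{(y-x)/L-2}\qquad(x\le y).$$

Because of the minimum, we get $\rho<1$ as soon as $\beta_0$ is small with positive probability.

*Proof.* Fix a finite interval $\Lambda\ni x,y$. The set $\mathcal U=L\mathbb Z\cap[x,y-L]$ has at least $(y-x)/L-2$ elements. For $u\in\mathcal U$, apply the second form of (2) at $u$, and then the first form at $u+L-1$. This gives

$$F_\Lambda(x,y)\le F_\Lambda(x,u)\;\beta_u\;F_{\Lambda\cap(u,\infty)}(u+L,y).$$

Iterating along any fixed subset $S=\{u_1<\dots<u_m\}$ of $\mathcal U$, possibly empty, we get

$$F_\Lambda(x,y)\le\prod_{u\in S}\beta_u\;\prod_{j=0}^mF_{\Lambda_j}(x_j,u_{j+1}).\tag{5}$$

Here $x_0=x$, $\Lambda_0=\Lambda$ and $u_{m+1}=y$. For $j\ge1$, $x_j=u_j+L$ and $\Lambda_j=\Lambda\cap(u_j,\infty)$.

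Raise (5) to the power $s$ and apply $\mathbb E_{x_j,u_{j+1}}$ for $j=0,1,\dots,m$, in that order. Step $j$ integrates only hoppings $T_n$ with $n\le u_{j+1}+1$. The later factors $F$ involve only $n\ge u_{j+1}+2$. Moreover, no step integrates a hopping on which some $\beta_u$, $u\in\mathcal U$, depends. By Lemma 2 each step contributes at most $K_z$, so

$$\mathbb E\big[F_\Lambda(x,y)^s\,\big|\,(\beta_u)_{u\in\mathcal U}\big]\le K_z\prod_{u\in S}K_z\beta_u^s.$$

The left side does not depend on $S$. The minimum of the right side over the finitely many choices of $S$ is $K_z\prod_{u\in\mathcal U}\min\{1,K_z\beta_u^s\}$. Take expectations, use independence, and let $\Lambda\uparrow\mathbb Z$. ∎

## 4. Barriers exist: proof of (I)

**Lemma 4.** *Let $z\in\mathbb C\setminus\{0\}$ and $\varepsilon>0$. For every sufficiently large $\ell$ there are matrices $T_2,\dots,T_\ell$, each in the support of its law, such that $H_{[1,\ell]}-z$ is invertible and $\|G_{[1,\ell]}(1,\ell;z)\|<\varepsilon$.*

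*Proof.* For non-real $z$, take any 2-periodic configuration from the supports. The spectra of all $H_{[1,\ell]}$ lie in one compact interval. On that interval, approximate $(t-z)^{-1}$ within $\varepsilon/2$ by a polynomial $p$. Since $p(H_{[1,\ell]})(1,\ell)=0$ for $\ell>1+\deg p$, the claim follows.

Now let $z=\lambda\ne0$ be real. Consider the recursion

$$\Sigma_1=0,\qquad g_n=-(\lambda+\Sigma_n)^{-1},\qquad\Sigma_{n+1}=T_{n+1}\,g_n\,T_{n+1}^*.\tag{6}$$

By the Schur complement formula, it is well defined up to $g_\ell$ exactly when all $H_{[1,n]}-\lambda$, $n\le\ell$, are invertible. In that case $g_n=G_{[1,n]}(n,n)$, the $\Sigma_n$ are Hermitian, and (2) gives

$$G_{[1,\ell]}(1,\ell)=(-1)^{\ell-1}g_1T_2^*g_2\cdots T_\ell^*g_\ell.\tag{7}$$

*A starting configuration.* By (A1), choose a closed cube of positive volume in the interior of each support. Temporarily draw the $T_n$ uniformly from these cubes. These laws satisfy (A2) and (A3).

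The polynomial $\det(H_{[1,n]}-\lambda)$ is non-zero when all hoppings vanish, so it is non-zero almost surely. By Fatou's lemma, the bound on $\mathbb E\|G_{[1,n]}(x,y)\|^{s'}$ that Lemma 2 gives for these laws, with some $s'>0$, therefore holds at $z=\lambda$. So there is $a$, independent of $\ell$ and $n$, such that each of the events $\|G_{[1,\ell]}(1,\ell)\|>a$ and $\|\Sigma_n\|>a$ has probability at most $1/4$.

By Markov's inequality, with probability at least $1/4$,

$$\|G_{[1,\ell]}(1,\ell)\|\le a,\qquad\text{and}\qquad\|\Sigma_n\|\le a\ \text{ for at least half of the }n\in[2,\ell].$$

Fix one such configuration in the cubes, with (6) well defined.

*A deformation.* Let $\theta<1$ be close to $1$. Put $\theta_n=\theta$ if $\|\Sigma_n\|\le a$, and $\theta_n=1$ otherwise. Define

$$D_n=\Big(1+\frac{1-\theta_n^2}{\lambda}\,\Sigma_n\Big)^{-1/2},\qquad T_n'=\theta_nD_nT_nD_{n-1},\qquad g_n'=D_n^{-1}g_nD_n^{-1}.$$

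As $\theta\to1$ we have $D_n\to1$, uniformly in $n$ and $\ell$. So we can fix $\theta\in(0,1)$, independently of $\ell$, such that $D_n$ is positive definite, $\|D_n^{-1}\|\le2$, and each $T_n'$ lies in the support of the original law of $T_n$.

We have $D_1=1$ and $g_1'=g_1$. For $n\ge2$,

$$(g_n')^{-1}=-D_n(\lambda+\Sigma_n)D_n=-D_n(\lambda D_n^{-2}+\theta_n^2\Sigma_n)D_n=-\lambda-T_n'\,g_{n-1}'\,T_n'^*.$$

Thus $g'$ solves (6) for the hoppings $T'$. In the product (7) the inner factors $D_n$ cancel, leaving

$$G'_{[1,\ell]}(1,\ell)=\theta_2\cdots\theta_\ell\;G_{[1,\ell]}(1,\ell)\,D_\ell^{-1}.$$

Its norm is at most $2a\,\theta^{(\ell-1)/2}$, which tends to zero. ∎

**Proof of (I).** Let $z_0\ne0$, real or not. Lemma 4 gives an even $L$ and a configuration in the support for which $K_{z}\beta_0^s<1/2$ at $z=z_0$. By continuity, this inequality persists for all $z$ near $z_0$ and all nearby configurations. Those configurations have probability $p>0$. So Proposition 3 applies, with $\rho=1-p/2$, to all non-real $z$ near $z_0$.

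For large $|z|$, take $L=2$. Then $\beta_0=1/|z|$, and Proposition 3 applies with $\rho=1/2$. The rest of $\{|z|\ge\delta\}$ lies in a compact annulus, which is covered by finitely many of the neighbourhoods above. ∎

## 5. An inverse at zero energy

Assume from now on that no $\gamma_i$ vanishes.

Let random matrices $X$ and positive numbers $a$ depend on parameters such as sites, intervals, subspaces or $z$. Write $X\prec a$ if

$$\mathbb E\|X\|^r\le Ca^r$$

for some $r\in(0,1)$ and $C$ independent of the parameters. By Jensen's inequality, $r$ can always be decreased. Such bounds can be added and, by Cauchy–Schwarz, multiplied, any fixed number of times. By (A3), $T_n^{\pm1}\prec1$. Subadditivity of $t\mapsto t^r$ gives, for fixed $\nu>0$ and with $u$ among the parameters,

$$X_u\prec a\,e^{-\nu|u-x|}\quad\Longrightarrow\quad\sum_uX_u\prec a.\tag{8}$$

**Lemma 5.** *There are $\nu>0$ and a random block kernel $R(x,y)$ such that $RH\psi=\psi$ for all finitely supported $\psi$, and $R(x,y)\prec e^{-2\nu|x-y|}$.*

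*Proof.* Put $M_j=-T_{2j}^\circ T_{2j-1}$. These matrices are independent and identically distributed, and

$$(H\psi)_{2j-1}=T_{2j}^*(\psi_{2j}-M_j\psi_{2j-2}).\tag{9}$$

For $i>j$ let $\Phi(i,j)=M_i\cdots M_{j+1}$ and $\Phi(j,i)=\Phi(i,j)^{-1}$. Let $\Phi(j,j)=1$.

Since $\mathbb E\log^+\|M_1^{\pm1}\|<\infty$, the two-sided multiplicative ergodic theorem applies ([O]; see [A, §§3.3–3.4]). We use it in the following form.

> The quantities $\frac1n\log\sigma_i(\Phi(n,0))$ converge almost surely and in $L^1$ to constants $\xi_1\ge\dots\ge\xi_N$. If $k$ of these are positive and $N-k$ are negative, then almost surely the subspaces
> $$E_j^\pm=\{v:\Phi(i,j)v\to0\text{ as }i\to\pm\infty\}$$
> satisfy $\mathbb C^N=E_j^+\oplus E_j^-$ and $\dim E_j^-=k$.

Because $A_{2n}\cdots A_1=\operatorname{diag}(\Phi(n,0)^\circ,\Phi(n,0))$, the $\gamma_i$ are the numbers $\pm\xi_i/2$. So no $\xi_i$ vanishes, and the splitting exists. By definition $\Phi(i,j)E_j^\pm=E_i^\pm$. Also, $E_j^+$ depends only on $(M_i)_{i>j}$, and $E_j^-$ only on $(M_i)_{i\le j}$.

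*Step 1: the kernel.* Let $\Pi_j$ be the projection onto $E_j^+$ along $E_j^-$, and put

$$\Gamma(i,j)=\Phi(i,j)\,(\Pi_j-\mathbf 1_{i<j}).$$

Using $\Pi_{j+1}M_{j+1}=M_{j+1}\Pi_j$, we find

$$\Gamma(i,j)-M_i\Gamma(i-1,j)=\delta_{ij}=\Gamma(i,j)-\Gamma(i,j+1)M_{j+1}.$$

By (9), this says that $R(2i,2j-1):=\Gamma(i,j)T_{2j}^\circ$ is a two-sided inverse, as a kernel, of the block of $H$ that maps even sites to odd sites. Put $R(2j-1,2i)=R(2i,2j-1)^*$, and $R(x,y)=0$ for $x-y$ even. Then $RH=1$. It remains to show that $\Gamma(i,j)\prec e^{-c|i-j|}$ for some $c>0$.

*Step 2: general position.* Uniformly over deterministic isometries $U,V:\mathbb C^l\to\mathbb C^N$, $1\le l\le N$,

$$(U^*M_j^{\pm1}V)^{-1}\prec1.\tag{10}$$

To see this for $M_1$, put $B=-U^*\operatorname{adj}(T_2^*)\,T_1V$, where $\operatorname{adj}$ is the adjugate. Then

$$(U^*M_1V)^{-1}=\det(T_2^*)\operatorname{adj}(B)/\det B.$$

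The numerator and denominator are polynomials in the real coordinates of $T_1,T_2$, with bounded degrees and coefficients. At $T_2=1$, $T_1=-UV^*$, whose coordinates lie in $[-1,1]$, we have $\det B=1$. So $[\det B]$ is bounded below, and Lemma 1 applies. For $M_1^{-1}=-T_1^{-1}T_2^*$, exchange the roles of $T_1$ and $T_2^*$.

It follows that $\Pi_j\prec1$. This is trivial for $k=0$. Otherwise, take isometries $U,V$ with ranges $(E_j^+)^\perp$ and $E_{j-1}^-$. This pair of subspaces is independent of $M_j$, and

$$1-\Pi_j=M_jV(U^*M_jV)^{-1}U^*.$$

*Step 3: expansion of a fixed subspace.* For a subspace $E\neq0$ put $w(A,E)=\max_{0\ne v\in E}|v|/|Av|$, and put $w(A,0)=0$. We claim that for some $c>0$, uniformly in $n\ge0$ and deterministic $E$,

$$w(\Phi(n,0),E)\prec e^{-cn}\ \ (\dim E=k),\qquad w(\Phi(0,n),E)\prec e^{-cn}\ \ (\dim E=N-k).\tag{11}$$

Consider the first bound, with $k\ge1$. Let $V$ be an isometry onto $E$. Let $U$ be an isometry onto the span of the first $k$ right singular vectors of $\Phi(n,1)$. Since $|\Phi(n,1)v|\ge\sigma_k(\Phi(n,1))\,|U^*v|$ for all $v$,

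$$w(\Phi(n,0),E)\le\frac{\|(U^*M_1V)^{-1}\|}{\sigma_k(\Phi(n,1))}.$$

As $\Phi(n,1)$ is independent of $M_1$, (10) bounds the expected logarithm of the numerator from above. Since $\xi_k>0$, we can fix $n_0$ such that $Y=\log w(\Phi(n_0,0),E)$ satisfies $\mathbb EY\le-1$ for every $E$.

We pass to a small moment in the standard way (compare [CKM, Lemma 5.1]). We have $e^{|Y|}\le\max_\pm\|\Phi(n_0,0)^{\pm1}\|\prec1$. The inequality $e^t\le1+t+t^2e^{|t|}$ therefore gives, for small $r$ and every $E$,

$$\mathbb Ee^{rY}\le1-r+Cr^2\le1-r/2.$$

Now use $w(A'A,E)\le w(A',AE)\,w(A,E)$ and condition on successive blocks of $n_0$ matrices. With (A3) for the last incomplete block, we get

$$\mathbb E\,w(\Phi(n,0),E)^r\le C(1-r/2)^{\lfloor n/n_0\rfloor}.$$

The second bound in (11) is the same statement for the matrices $M_j^{-1}$, because $\sigma_{N-k}(\Phi(0,n))=1/\sigma_{k+1}(\Phi(n,0))$ and $\xi_{k+1}<0$.

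*Step 4: conclusion.* By the definition of $\Gamma$,

$$\|\Gamma(i,j)\|\le\begin{cases}w(\Phi(j,i),E_i^+)\,\|\Pi_j\|,&i\ge j,\\ w(\Phi(j,i),E_i^-)\,\|1-\Pi_j\|,&i<j.\end{cases}$$

In each case the subspace is independent of $\Phi(j,i)$. So (11) and $\Pi_j\prec1$ give $\Gamma(i,j)\prec e^{-c|i-j|}$. ∎

## 6. Proof of (II)

By (I), it suffices to treat non-real $z$ with $|z|\le\delta$, for some small $\delta<1$.

*Decay up to a power of $|z|$.* For $\Lambda=[a,b]$ and $x,y\in\Lambda$, put

$$h_j(x)=e^{-\nu|x-y|}+|z|^{-1}e^{-\nu\operatorname{dist}(x,\mathbb Z\setminus\Lambda)}+|z|^j.$$

We claim that for each fixed integer $j\ge-1$, uniformly in $\Lambda,x,y,z$,

$$G_\Lambda(x,y;z)\prec h_j(x).\tag{12}$$

For $j=-1$ this follows from Lemma 2. For the inductive step, extend $G_\Lambda(\cdot,y)$ by zero and apply $RH=1$ to it:

$$\begin{aligned}G_\Lambda(x,y)={}&R(x,y)+R(x,a-1)T_a^*G_\Lambda(a,y)+R(x,b+1)T_{b+1}G_\Lambda(b,y)\\&+z\sum_{u\in\Lambda}R(x,u)G_\Lambda(u,y).\end{aligned}$$

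The first three terms are $\prec h_{j+1}(x)$ by Lemmas 2 and 5. For the last term, note that $h_j(u)\le e^{\nu|x-u|}h_j(x)$. By the induction hypothesis, Lemma 5 and (8), that term is $\prec|z|h_j(x)\le h_{j+1}(x)$. This proves (12).

We need only $j=3$. Letting $\Lambda\uparrow\mathbb Z$ gives

$$G(x,y;z)\prec e^{-\nu|x-y|}+|z|^3.\tag{13}$$

*Blocks of logarithmic length are barriers.* Let $m=\lceil4\nu^{-1}\log(1/|z|)\rceil$ and $L=2m$, so that $e^{-\nu m}\le|z|^4$. For small $\delta$ we have $m\ge2$ and $L\le9\nu^{-1}\log(1/|z|)$. By (2), Lemma 2 and (12),

$$\beta_0\le\|G_{[1,m-1]}(1,m-1)\|\,\|T_m\|\,\|G_{[1,L-1]}(m,L-1)\|\prec|z|^{-1}|z|^3=|z|^2.$$

So for some $0<r\le s/2$, after decreasing $\delta$,

$$\mathbb E\min\{1,K_z\beta_0^s\}\le K\,\mathbb E(\beta_0/|z|)^{2r}\le C|z|^{2r}\le|z|^r.$$

Proposition 3 with $\rho=|z|^r$ gives, with $c=r\nu/9$,

$$\mathbb E\|G(x,y;z)\|^s\le K|z|^{-2}e^{-c(y-x)}\qquad(x\le y).\tag{14}$$

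*Combining the two bounds.* If $|z|\ge e^{-c(y-x)/4}$, the right side of (14) is at most $Ke^{-c(y-x)/2}$. Otherwise the right side of (13) is at most $e^{-\nu(y-x)}+e^{-3c(y-x)/4}$. In both cases $G(x,y;z)\prec e^{-c'(y-x)}$, with $c'>0$ independent of $z$. This proves (II). ∎

**Remark.** The zero-energy argument in the arXiv version of [Sh] invokes decay of the Dirichlet inverse $H_{[1,2n]}^{-1}$. Its corner block is $M_n\cdots M_2T_2^\circ$, which grows if $\xi_1>0$. Shifting the interval by one site reverses the signs of the exponents, so it does not help when both signs occur. This reflects the edge modes studied in [GS]. The kernel $R$ treats all sign patterns alike, and the boundary term in (12) allows for edge modes.
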